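\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{On the Feasibility of Interference Alignment for MIMO Interference Broadcast Channels with Arbitrary Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the feasibility of linear interference alignment (IA) for the MIMO interference broadcast channel (MIMO-IBC) with generic constant coefficients, for all numbers of cells, users, antennas and data streams. No divisibility or symmetry is assumed. The necessary and sufficient conditions are given as a recursive family of linear inequalities, as a pair of matrix inequalities, and as a linear program of polynomial size. For symmetric networks we reduce them to a closed form, which proves a conjecture of Gonz\'alez, Beltr\'an and Santamar\'ia. We then allow symbol extension and arbitrary coding. A convex hull of the same alignment dimensions bounds the degrees of freedom (DoF) of every scheme, and equals the DoF region when the channels vary in time. In particular, the decomposition bound is optimal throughout the regime considered by Wang, Sun and Jafar. Finally, we exhibit a proper system whose DoF are achievable but for which linear IA without symbol extension is infeasible.
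\end{abstract}

\section{Introduction}
\IEEEPARstart{B}{ase} stations (BSs) that share channel knowledge but no user data can suppress inter-cell interference (ICI) by steering it into small subspaces at the users. This technique is interference alignment (IA) \cite{CJ}. When the channels are constant and no symbol extension is used, the antennas are the only resource for alignment. The feasibility problem asks which antenna configurations support a given set of data streams. We study it for the multi-input-multi-output interference broadcast channel (MIMO-IBC), which includes the interference channel (MIMO-IC) as the case of one user per cell.

On the side of necessity, Yetis \emph{et al.} \cite{Yetis} called a system \emph{proper} if every subset of its alignment equations involves at least as many variables as equations. Feasible systems are proper \cite{RLL,BCT,LY}. The converse fails, and further necessary conditions appear in \cite{BCT,LY,RLW}.

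On the side of sufficiency, Liu and Yang \cite[Theorem 2]{LY} showed that a proper MIMO-IBC is feasible if all users have the same number $d$ of streams and $d$ divides every antenna number. This extended the MIMO-IC result of \cite{RLL}. For the MIMO-IC, Ruan, Lau and Win \cite{RLW} needed divisibility on one side only. They also settled the symmetric $M\times N$ case with $\min\{M,N\}\ge2d$. The symmetric cases with $M=N$ or with three users are treated in \cite{BCT,WGJ}. For a given MIMO-IC, Gonz\'alez, Beltr\'an and Santamar\'ia \cite{GBS} gave a randomized rank test. Its output led them to conjecture that symmetric networks have two regimes: a piecewise linear one for extreme values of $M/N$, and a central one in which every proper system is feasible. The extreme regime of the symmetric MIMO-IBC was treated, with spatial extension allowed, in \cite{LY2}; see also \cite{SY}. To our knowledge the central regime has remained open.

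If symbol extension and nonlinear coding are allowed, the question becomes that of the degrees of freedom (DoF). In the central regime of the MIMO-IC, antenna decomposition achieves $MN/(M+N)$ DoF per user \cite{GMK}. Wang, Sun and Jafar \cite{WSJ} proved this optimal for many ratios $M/N$ and conjectured optimality in most of the regime. More ratios are covered in \cite{LY2}, and special asymmetric networks in \cite{LY3,LTJ}.

Our starting point is that the cross channels form a representation of a bipartite quiver, and an IA solution is a subrepresentation. We use three published theorems, due to Schofield \cite{Schofield}, King \cite{King}, and Knutson and Tao \cite{KT}, which are stated where needed. The contributions are as follows.
\begin{itemize}
\item We give necessary and sufficient conditions for every MIMO-IBC, and a deterministic polynomial-time test (Theorem~\ref{th:gen}). The recursive form of the conditions is Schofield's criterion applied to IA. Linear programs of the type we use were introduced for quivers in \cite{CCK,VW}.
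\item We solve all symmetric networks in closed form (Theorem~\ref{th:sym}). The closest results outside IA are those of Reineke \cite{Reineke} for Kronecker quivers, and of Franks and Makam \cite{FM} and Sun \cite{Sun} for star quivers.
\item We determine the DoF region of every time-varying generic MIMO-IBC, and prove that it is an outer bound for constant channels (Theorem~\ref{th:dof}). The converse uses a variant of the Anantharam--Jog--Nair inequality \cite{AJN}, which was related to quivers in \cite{CD}. The achievability applies the monomial precoders of \cite{CJ} along a chain of subspaces. Sun \cite{Sun} recently combined subspace geometry, monomial precoders and entropy bounds for a different problem, distributed linear computation.
\end{itemize}

Section~\ref{s:model} sets up the model. Sections~\ref{s:gen}, \ref{s:sym} and \ref{s:dof} contain the three theorems. Section~\ref{s:disc} compares proper and feasible systems, and Section~\ref{s:conc} concludes.

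\emph{Notations:} $(\cdot)^H$ is the conjugate transpose, $\preceq$ the positive semidefinite order, and $X_+$ the positive part of a Hermitian matrix $X$. The norm of a matrix is its operator norm. $|a|$ is the sum of the entries of a vector $a$, and $\conv$ is the convex hull. Logarithms are natural. \emph{Generic} means outside a proper algebraic subset.

\section{System Model}\label{s:model}
There are $G\ge2$ cells. BS $j$ has $M_j$ antennas and serves a set $\cU_j$ of users. User $r$ has $N_r$ antennas and requests $d_r$ streams. Put
\[
D_j=\sum_{r\in\cU_j}d_r,\qquad D=\sum_jD_j ,
\]
and write $r\sim j$ if $r\notin\cU_j$. User $r$ receives $y_r=\sum_jH_{rj}x_j+z_r$, where $z_r$ is standard complex Gaussian noise. The channels $H_{rj}\in\C^{N_r\times M_j}$ have a joint density. Those with $r\sim j$ are the \emph{cross channels}.

Linear IA is \emph{feasible} if, with probability one, there are precoders $V_r$ and receive filters $U_r$, each with $d_r$ columns, such that for all $j$ and all $r'\in\cU_j$,
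\begin{equation}\label{e:IA}
U_r^HH_{rj}V_{r'}\ \text{ is invertible if } r=r', \text{ and is zero if } r\ne r'.
\end{equation}

We need networks of other sizes on the same links. Let $\alpha=(m;n)$ consist of nonnegative integers $m_j$ and $n_r$. A \emph{network of size $\alpha$} is a tuple $A$ of matrices $A_{rj}\in\C^{n_r\times m_j}$, $r\sim j$. An \emph{alignment} of $A$ is a family of subspaces $\mathcal V_j\subseteq\C^{m_j}$, $\mathcal W_r\subseteq\C^{n_r}$ with $A_{rj}\mathcal V_j\subseteq\mathcal W_r$ for all $r\sim j$. Its \emph{dimension} is $(a;b)=(\dim\mathcal V_j;\dim\mathcal W_r)$. Let $\cA(\alpha)$ be the set of vectors that are the dimension of an alignment in \emph{every} network of size $\alpha$. We use four elementary facts.
\begin{itemize}
\item \emph{Fact 1:} The networks that have an alignment, or a nested chain of alignments, of prescribed dimensions form a Zariski closed set, because flag varieties are projective. Hence the dimensions of the alignments of a generic network are exactly the elements of $\cA(\alpha)$.
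\item \emph{Fact 2:} The set $\cA(\alpha)$ is closed under decreasing $a_j$ and increasing $b_r$ within $0\le(a;b)\le\alpha$. If $\beta\in\cA(\alpha)$, then $\cA(\beta)\subseteq\cA(\alpha)$.
\item \emph{Fact 3:} The sum and the intersection of two alignments are alignments. Their dimensions add up to the same vector as those of the original two.
\item \emph{Fact 4:} Linear IA is feasible if and only if
\begin{equation}\label{e:beta}
\beta_d:=(D_j;\,N_r-d_r)\in\cA(M;N).
\end{equation}
\end{itemize}
To see Fact 4, take a solution of \eqref{e:IA}. The spans of the precoders of each cell and the kernels of the $U_r^H$ form an alignment of dimension $\beta_d$. Conversely, given such an alignment, let the columns of $\bar V_j$ and $U_r$ be bases of $\mathcal V_j$ and $\mathcal W_r^\perp$. The $D_j\times D_j$ matrix obtained by stacking $U_r^HH_{rj}\bar V_j$, $r\in\cU_j$, is invertible for almost all direct channels. Multiplying $\bar V_j$ by its inverse gives \eqref{e:IA}.

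\section{Necessary and Sufficient Conditions for General Cases}\label{s:gen}
The inequalities $M_j\ge D_j$ and $N_r\ge d_r$ are necessary by \eqref{e:beta}, so we assume them.

\begin{theorem}[General Conditions]\label{th:gen}
For any MIMO-IBC with $M_j\ge D_j$ and $N_r\ge d_r$, the following are equivalent.
\begin{enumerate}
\item[(a)] Linear IA is feasible.
\item[(b)] For every $(a;b)\in\cA(\beta_d)$,
\begin{equation}\label{e:rec}
\sum_j(D-M_j)\,a_j\le\sum_rd_r\,b_r .
\end{equation}
\item[(c)] There are matrices $A_{rj}\in\C^{(N_r-d_r)\times D_j}$, $r\sim j$, such that for every user $r$ and every BS $j$, respectively,
\begin{equation}\label{e:mat}
\sum_{j:\,r\sim j}A_{rj}A_{rj}^H\preceq d_rI,\qquad
\sum_{r:\,r\sim j}A_{rj}^HA_{rj}\succeq(D-M_j)I .
\end{equation}
\item[(d)] The linear program of Section~\ref{s:LP} has a solution.
\end{enumerate}
In particular, feasibility can be decided deterministically in time polynomial in $\sum_jM_j+\sum_rN_r$.
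\end{theorem}

Condition (c) has a direct interpretation. BS $j$ is $D-M_j$ antennas short of zero-forcing all users by itself. The users must make up this shortage in \emph{every direction} of its signal space, and each of them has a budget in every direction of its own interference space. Counting variables only compares totals, that is, traces.

\subsection{Proof that (a) is equivalent to (b)}
Define the Euler form
\[
\langle(a;b),(a';b')\rangle=\sum_ja_ja'_j+\sum_rb_rb'_r-\sum_{r\sim j}a_jb'_r .
\]
Schofield's theorem \cite[Theorems 3.3 and 5.4]{Schofield} states that, for integer vectors $0\le\beta\le\alpha$,
\begin{equation}\label{e:sch}
\beta\in\cA(\alpha)\iff\langle\beta',\alpha-\beta\rangle\ge0\ \text{ for all }\beta'\in\cA(\beta).
\end{equation}
Since $\alpha\in\cA(\alpha)$, this determines all the sets $\cA(\alpha)$ by induction on $|\alpha|$. Take $\alpha=(M;N)$ and $\beta=\beta_d$. Then $\alpha-\beta=(M_j-D_j;d_r)$ and $\sum_{r:\,r\sim j}d_r=D-D_j$, so
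\[
\langle(a;b),\alpha-\beta\rangle=\sum_rd_rb_r-\sum_j(D-M_j)a_j .
\]
The equivalence follows from Fact 4. \hfill$\blacksquare$

\subsection{Proof that (b) is equivalent to (c)}
Fix nonnegative rational weights $\sigma_j,c_r$, and put
\[
\theta(a;b)=\sum_j\sigma_ja_j-\sum_rc_rb_r,\qquad
\kappa(\alpha)=\max_{\beta\in\cA(\alpha)}\theta(\beta)\ge0 .
\]
Call a network $A$ \emph{$c$-bounded} if $\sum_jA_{rj}A_{rj}^H\preceq c_rI$ for every $r$. Define its \emph{deficiency} by
\[
\delta(A)=\sum_j\tr\Big(\sigma_jI-\sum_rA_{rj}^HA_{rj}\Big)_+ .
\]
A \emph{rescaling} of a network $H$ is a network $(Q'_rH_{rj}Q_j^{-1})$ with all $Q_j,Q'_r$ invertible.

\begin{lemma}\label{l:scale}
Every $c$-bounded network $A$ of size $\alpha$ has $\delta(A)\ge\kappa(\alpha)$. If the alignment dimensions of $H$ are exactly $\cA(\alpha)$, then some limit $A$ of rescalings of $H$ is $c$-bounded and has $\delta(A)=\kappa(\alpha)$.
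\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{a:scale}.
\end{IEEEproof}

Take $\sigma_j=\max\{D-M_j,0\}$ and $c_r=d_r$. By Fact 2 we may set $a_j=0$ wherever $D-M_j<0$, so (b) says that $\kappa(\beta_d)=0$. By Lemma~\ref{l:scale} and Fact 1, this holds exactly when some $c$-bounded network of size $\beta_d$ has zero deficiency. That is (c). \hfill$\blacksquare$

\subsection{Proof that (c) is equivalent to (d)}\label{s:LP}
Let $\mathcal H_k$ be the set of triples of nonincreasing spectra of $X$, $Y$ and $X+Y$, where $X,Y$ are Hermitian of order $k$. By the honeycomb theorem \cite{KT}, $\mathcal H_k$ is the projection of an explicit polyhedral cone with $O(k^2)$ variables and $O(k^2)$ constraints, whose coefficients are bounded integers.

The program is as follows. Each link $r\sim j$ has a nonincreasing nonnegative vector $\lambda_{rj}$ of length $\min\{D_j,N_r-d_r\}$. Consider a node, and let $k=D_j$ if it is BS $j$ and $k=N_r-d_r$ if it is user $r$. Let $\lambda^1,\dots,\lambda^q$ be the vectors of its links, padded with zeros to length $k$. Introduce vectors $\mu^1=\lambda^1,\mu^2,\dots,\mu^q$, and require
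\[
(\mu^{i-1},\lambda^i,\mu^i)\in\mathcal H_k,\qquad 2\le i\le q .
\]
Finally, require all entries of $\mu^q$ to be at least $D-M_j$ at BS $j$, and at most $d_r$ at user $r$.

Given (c), the squared singular values of the $A_{rj}$ and the spectra of the partial sums in \eqref{e:mat} solve the program. Conversely, take a solution. At each node, successive unitary conjugations give positive semidefinite matrices with spectra $\lambda^i$ whose sum has spectrum $\mu^q$. The two matrices obtained at the ends of a link have the same nonzero spectrum. By the singular value decomposition they equal $A_{rj}^HA_{rj}$ and $A_{rj}A_{rj}^H$ for a single matrix $A_{rj}$, which gives (c). The program has polynomial size, so the complexity claim follows. \hfill$\blacksquare$

\medskip
We shall need the following scale invariance. For quivers it is a known saturation property \cite{DW}. For the MIMO-IC, the forward implication is in \cite{RLW}.

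\begin{corollary}\label{c:scale}
For every integer $k\ge1$ we have $\kappa(k\alpha)=k\kappa(\alpha)$ for all weights. Moreover, an integer vector $\beta$ lies in $\cA(\alpha)$ if and only if $k\beta\in\cA(k\alpha)$.
\end{corollary}
\begin{IEEEproof}
Replacing $A_{rj}$ by $A_{rj}\otimes I_k$ in Lemma~\ref{l:scale} gives $\kappa(k\alpha)\le k\kappa(\alpha)$. Let $\alpha-\beta=(m';n')\ge0$. By \eqref{e:sch} and Fact 2, $\beta\in\cA(\alpha)$ means that $\kappa(\beta)=0$ for the weights $c_r=n'_r$ and $\sigma_j=\max\{\sum_{r:\,r\sim j}n'_r-m'_j,0\}$. The weights for $k\beta$ in $k\alpha$ are $k$ times these. Hence $k\cA(\alpha)\subseteq\cA(k\alpha)$ for every $\alpha$, which gives $\kappa(k\alpha)\ge k\kappa(\alpha)$. In particular $\kappa(k\beta)=0$ implies $\kappa(\beta)=0$, which is the remaining implication.
\end{IEEEproof}

\section{Closed-Form Conditions for Symmetric MIMO-IBC}\label{s:sym}
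Let each cell have $K$ users, and let $M_j=M$, $N_r=N$ and $d_r=d$. Each BS interferes with $L=(G-1)K$ users. On $[0,L]$ define the strictly increasing function
\[
\varphi(s)=\frac{K}{L-s},\qquad\varphi(L)=\infty .
\]
Let $p_0=0$, and let $p_{i+1}=\varphi(p_i)$ as long as $p_i<L$. Define
\begin{equation}\label{e:P}
\cP=\{p\in[0,L]:\ p(L-p)\ge K\}\ \cup\ \{p_i,\ L-p_i:\ i\ge0\}.
\end{equation}
If $L^2<4K$, then $G=2$ and $K\le3$. For $K=1,2,3$ the sequence $(p_i)$ is $(0,1)$, $(0,1,2)$ and $(0,1,\frac32,2,3)$, respectively, and it lists all of $\cP$. If $L^2\ge4K$, then $\varphi$ has the fixed points
\[
\xi_\pm=\tfrac12\big(L\pm\sqrt{L^2-4K}\big).
\]
In this case the first set in \eqref{e:P} is $[\xi_-,\xi_+]$, and $p_i$ increases to $\xi_-$.

\begin{theorem}[Symmetric Networks]\label{th:sym}
For all integers $G\ge2$ and $K,M,N,d\ge1$, linear IA is feasible if and only if there is a $p\in\cP$ such that
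\begin{equation}\label{e:sym}
M\ge(K+p)d,\qquad N\ge(L+1-p)d .
\end{equation}
\end{theorem}

The sufficient condition of \cite[Corollary 2]{LY} is \eqref{e:sym} with integer $p$. Theorem~\ref{th:sym} identifies exactly which other values may be used.

\subsection{Reduction to one variable}
The \emph{ratio} of a nonzero vector $(a;b)\ge0$ is $|b|/|a|\in[0,\infty]$. A vector is \emph{symmetric} if it is constant on the BSs and constant on the users. For a symmetric size $\alpha$ of finite ratio $x$, let $\rho(x)$ be the least ratio of a nonzero element of $\cA(\alpha)$. Clearly $\rho(x)\le x$. For rational $y\ge0$, the inequality $\rho(x)\ge y$ says that $\kappa(\alpha)=0$ for the weights $\sigma_j=y$, $c_r=1$. Two symmetric sizes with the same ratio have a common multiple. By Corollary~\ref{c:scale}, $\rho(x)$ therefore depends only on the rational number $x$.

\begin{lemma}\label{l:sym}
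\begin{enumerate}
\item[(i)] The ratio $\rho(x)$ is attained by a symmetric element of $\cA(\alpha)$.
\item[(ii)] $\rho(x)\le L$ for all $x$, and $\rho(L)=L$.
\item[(iii)] Let $\beta,\gamma$ be nonzero symmetric sizes with ratios $x<\infty$ and $x'$. Then $\beta\in\cA(\beta+\gamma)$ if and only if $x'\le\varphi(\rho(x))$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{a:sym}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:sym}}
Let $\cS$ be the set of rational $x\ge0$ with $\rho(x)=x$. Then $\{0,L\}\subseteq\cS\subseteq[0,L]$. We establish three properties.

\emph{(A) If $x\notin\cS$ is rational and $s=\rho(x)$, then $s\in\cS$ and $s<x<\varphi(s)$.}
Let $\alpha$ be symmetric with ratio $x$, and let $\beta\in\cA(\alpha)$ be symmetric with ratio $s<x$. Since $\cA(\beta)\subseteq\cA(\alpha)$, we have $\rho(s)\ge s$, so $s\in\cS$. The ratio of $\alpha-\beta$ exceeds $x$, and it is at most $\varphi(s)$ by Lemma~\ref{l:sym}(iii).

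\emph{(B) If $s\in\cS$, then no $x\in\cS$ satisfies $s<x<\varphi(s)$.}
Given a rational $x$ in this interval, choose a rational $x'$ with $x<x'<\varphi(s)$. Some symmetric size of ratio $x$ is a sum $\beta+\gamma$ of symmetric sizes of ratios $s$ and $x'$. By Lemma~\ref{l:sym}(iii), $\beta\in\cA(\beta+\gamma)$. Hence $\rho(x)\le s<x$.

\emph{(C) If $s\in\cS$ and $s<\varphi(s)<\infty$, then $\varphi(s)\in\cS$.}
Otherwise (A) gives $s'\in\cS$ with $s'<\varphi(s)<\varphi(s')$. Then $s<s'<\varphi(s)$, contrary to (B).

By (A) and (B),
\begin{equation}\label{e:floor}
\rho(x)=\max\{s\in\cS:\ s\le x\}.
\end{equation}
We claim that $\cS=\cP\cap\mathbb Q$. By (B) and (C), every $p_i$ lies in $\cS$, and no element of $\cS$ lies strictly between $p_i$ and $p_{i+1}$. This proves the claim when $L^2<4K$. When $L^2\ge4K$, it proves the claim on $[0,\xi_-)$.

Suppose next that a rational $x\in[\xi_-,\xi_+]$ is not in $\cS$. By (A), $s<x<\varphi(s)$ for some $s$. Since $\varphi(s)\le s$ on $[\xi_-,\xi_+]$, we must have $s<\xi_-$. Then $\varphi(s)<\xi_-\le x$, a contradiction.

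It remains to treat $(\xi_+,L]$. The numbers $q_i=L-p_i$ decrease to $\xi_+$ and satisfy $\varphi(q_{i+1})=q_i$. We know that $q_0=L\in\cS$. Assume that $q_i\in\cS$. No $s\in\cS$ lies in $(q_{i+1},q_i)$, since $s<q_i<\varphi(s)$ would contradict (B). Choose a rational $x$ in this interval and let $s=\rho(x)$. By (A), $s\in\cS$, so $s\le q_{i+1}$, and $s<x<\varphi(s)\le q_i$. By (C), $\varphi(s)\in\cS$, which forces $\varphi(s)=q_i$. Thus $q_{i+1}=s\in\cS$, and the claim follows by induction.

Now we prove the theorem. If $M<Kd$ or $N<d$, both of its conditions fail. Otherwise $\beta_d$ is symmetric with ratio $N/d-1$, and Theorem~\ref{th:gen}(b) reads
\[
\rho(N/d-1)\ge GK-M/d .
\]
By \eqref{e:floor}, this holds exactly when the interval $[GK-M/d,\ N/d-1]$ contains a rational point of $\cP$. The interval has rational endpoints, and every irrational point of $\cP$ lies in a nondegenerate interval contained in $\cP$. The word ``rational'' can therefore be omitted. Since $\cP$ is invariant under $s\mapsto L-s$, writing the point as $L-p$ gives \eqref{e:sym}. \hfill$\blacksquare$

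\section{Necessary and Sufficient Conditions with Symbol Extension}\label{s:dof}
We now allow arbitrary codes for independent messages. Each BS has average power at most $P$ for every channel realization. A real tuple $(d_r)$ is an achievable DoF tuple if there are achievable rates with $\liminf_{P\to\infty}R_r(P)/\log P\ge d_r$ for all $r$. The DoF region is the closure of the set of these tuples. By \emph{time-varying} channels we mean that the channel tuple is i.i.d.\ over time, has a density with bounded support, and is known in advance at all nodes. Define the rational polytope
\[
\cD=\{(d_r)\ge0:\ \beta_d\in\conv\cA(M;N)\}.
\]

\begin{theorem}[DoF Region]\label{th:dof}
For any MIMO-IBC with time-varying channels, the DoF region equals $\cD$, and linear IA with symbol extension approaches each of its points. For almost every constant channel, the DoF region is contained in $\cD$.
\end{theorem}

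Comparison with \eqref{e:beta} shows that the entire gain from time variation and general coding is the passage from $\cA(M;N)$ to its convex hull.

By Fact 2, the image of $\conv\cA(M;N)$ under $(a;b)\mapsto(a;N-b)$ is a downward closed polytope in the nonnegative orthant. Such a polytope is cut out of the orthant by inequalities with nonnegative coefficients. By continuity, $(d_r)\ge0$ lies in $\cD$ if and only if
\begin{equation}\label{e:dual}
\theta(\beta_d)\le\kappa(M;N)\quad\text{for all positive integer weights }\sigma_j,c_r .
\end{equation}
Corollary~\ref{c:scale} then shows that multiplying all antenna numbers by $k$ multiplies $\cD$ by $k$. For time-varying MIMO-IC and MIMO-IBC, this is the spatial scale invariance conjectured in \cite{WGJ}.

\subsection{Proof of the necessity}
For a random vector $X$, let $J(X)=I(X;X+Z)$, where $Z$ is independent standard complex Gaussian noise.

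\begin{lemma}\label{l:info}
Let all random vectors below have finite second moments.
\begin{enumerate}
\item[(i)] If $X\in\C^k$, $C\ge1$ and $\|B\|\le C$, then $J(BX)\le J(X)+2k\log C$.
\item[(ii)] Let $A$ be $c$-bounded with all $c_r>0$. Let the $X_j$ be independent, and put $Y_r=c_r^{-1/2}\sum_jA_{rj}X_j$. Then for $P\ge1$,
\[
\sum_j\sigma_jJ(X_j)-\sum_rc_rJ(Y_r)\le\delta(A)\log P+\frac1P\sum_j\sigma_j\,\mathbb E\|X_j\|^2 .
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{a:info}.
\end{IEEEproof}

Fix positive integer weights and $\varepsilon>0$, and write $\kappa=\kappa(M;N)$. Call a tuple of cross channels \emph{$C$-good} if it has a $c$-bounded rescaling of deficiency at most $\kappa+\varepsilon$ in which all $Q_j$, $Q'_r$ and their inverses have norm at most $C$. Every tuple whose alignment dimensions are exactly $\cA(M;N)$ is $C$-good for some $C$. Indeed, take a rescaling close to the limit in Lemma~\ref{l:scale}, and shrink the $Q'_r$ slightly to make it $c$-bounded.

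For a constant channel, fix such a $C$. For time-varying channels, the $C$-good sets are closed and increase with $C$, so we can choose $C$ for which a slot is $C$-good with probability at least $1-\varepsilon$. In the other slots use $Q_j=I$ and $Q'_r=I/C$. For large $C$ this rescaling is $c$-bounded, because the channels are bounded. Its deficiency is at most $\sum_j\sigma_jM_j$.

Consider a code of length $\tau$, and condition on the channel sequence. Let $X_j$ be the codeword of BS $j$. These codewords are independent. Let $\hat Y_r=\sum_{j:\,r\sim j}H_{rj}X_j$ be the ICI at user $r$, where all matrices are now block diagonal over time. The rescaled block network is $c$-bounded, and its deficiency $\delta_\tau$ is the sum of those of the slots. Hence
\[
\mathbb E\,\delta_\tau\le\tau\Big(\kappa+\varepsilon+\varepsilon\sum_j\sigma_jM_j\Big).
\]
Apply Lemma~\ref{l:info}(ii) to the inputs $Q_jX_j$, whose outputs are $c_r^{-1/2}Q'_r\hat Y_r$. Removing the rescaling by Lemma~\ref{l:info}(i) gives
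\begin{equation}\label{e:ent}
\sum_j\sigma_jJ(X_j)-\sum_rc_rJ(\hat Y_r)\le\delta_\tau\log P+O(\tau).
\end{equation}
Here and below, the implied constants do not depend on $\tau$, $P\ge1$ or the time-varying channel sequence.

Next we apply Fano's inequality twice, with $\tau\to\infty$ for fixed $P$. First, let the users of cell $j$ cooperate, and give them all messages of the other cells. With Lemma~\ref{l:info}(i) we obtain
\[
\tau\sum_{r\in\cU_j}R_r\le\mathbb E\,J(X_j)+O(\tau).
\]
Second, the information that $y_r$ carries about all messages of its own cell is $h(y_r)-h(\hat Y_r+z_r)$. The Gaussian bound on $h(y_r)$ gives
\[
\tau R_r\le\tau N_r\log P-\mathbb E\,J(\hat Y_r)+O(\tau).
\]
Add these inequalities with weights $\sigma_j$ and $c_r$, use the expectation of \eqref{e:ent}, and divide by $\tau\log P$. Letting $P\to\infty$ and then $\varepsilon\to0$ yields \eqref{e:dual}. \hfill$\blacksquare$

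\subsection{Proof of the sufficiency}
It suffices to approach a rational point of $\cD$. For such a point, $\Lambda\beta_d$ is a sum of $\Lambda$ elements of $\cA(M;N)$ for some integer $\Lambda\ge1$.

\subsubsection{A triangular form}
Every tuple of cross channels has $\Lambda$ alignments whose dimensions add up to $\Lambda\beta_d$. If two of them are not nested, replace them by their sum and intersection. This preserves the total by Fact 3, and it strictly increases the sum of the squared total dimensions. We therefore reach a nested chain. There are finitely many possible dimension sequences for the chain. Each occurs on a Zariski closed set, and these sets cover the channel space. Hence one sequence occurs for all channels, and we fix it.

Choose a basis adapted to the chain at each node. The \emph{level} $f_u\in\{0,\dots,\Lambda\}$ of a basis vector $u$ is the number of members of the chain that contain it. The levels add up to $\Lambda D_j$ at BS $j$, and to $\Lambda(N_r-d_r)$ at user $r$. In these bases, the cross coefficient from transmit coordinate $u$ to receive coordinate $v$ vanishes if $f_v<f_u$. Denote all the other cross coefficients by $h_1,\dots,h_F$.

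Fix $\nu\ge1$ and consider $T=\Lambda(\nu+1)^F$ slots. We show that the $T$-slot version of \eqref{e:IA}, with $\Lambda d_r\nu^F$ streams for user $r$, is solvable for a dense set of values of the $h_i(t)$ and the direct channels. This is enough, for the following reason. Solvability is unaffected by a change of bases in each slot, and every channel sequence arises from a triangular one by such changes. The solvable channel sequences therefore form a dense set. This set is constructible, since the conditions are algebraic in $V_r$ and $U_r^H$. It thus contains a nonempty Zariski open set, and has probability one.

\subsubsection{Removing the ICI}
Choose $z\in\C^T$. For $0\le f\le\Lambda$ and $\nu'\in\{\nu,\nu+1\}$, let $\cC(f,\nu')\subseteq\C^T$ be the span of the vectors
\[
\Big(z(t)^k\prod_{i=1}^Fh_i(t)^{e_i}\Big)_{t=1}^T,\qquad0\le k<f,\quad0\le e_i<\nu' .
\]
Call a $k$-dimensional subspace of $\C^T$ \emph{MDS} (maximum distance separable) if it projects bijectively onto every set of $k$ coordinates. Distinct monomials are linearly independent functions, so every maximal minor of the vectors above is a nonzero polynomial in $(z,h)$. Thus, for generic $(z,h)$, each $\cC(f,\nu')$ is MDS of dimension $f(\nu')^F$. Recall that the annihilator of an MDS subspace is MDS, and so is a generic subspace of an MDS subspace.

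Let each transmit coordinate $u$ use the signal space $\cC(f_u,\nu)$. By the triangular form, all ICI on receive coordinate $v$ lies in $\cC(f_v,\nu+1)$. For the receive filters of $v$, take an MDS subspace of dimension $(\Lambda-f_v)\nu^F$ in the annihilator of $\cC(f_v,\nu+1)$. This removes all ICI. BS $j$ now has $\Lambda D_j\nu^F$ precoding vectors, and user $r$ has $\Lambda d_r\nu^F$ filters.

\subsubsection{Recovering the desired signals}
In each cell, the effective direct channel between these precoders and filters is a square matrix. Its determinant is a polynomial in the direct coefficients, and we show that this polynomial is nonzero.

Form a bipartite multigraph between the transmit and receive coordinates of the cell, in which each coordinate has degree equal to the dimension of its subspace. This is possible because the two totals agree. All degrees are at most $T$, so by K\"onig's edge-coloring theorem the edges have a proper coloring with $T$ colors. Set the direct coefficient from $u$ to $v$ in slot $t$ to one if an edge of color $t$ joins them, and to zero otherwise.

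The effective channel then factors as $\tilde U\Pi\tilde V$. Here $\Pi$ is a permutation matrix, and $\tilde U,\tilde V$ are block diagonal. The block of a coordinate consists of the basis of its subspace restricted to the slots given by the colors at that coordinate. Each block is invertible by the MDS property.

The effective channel is therefore invertible for generic direct coefficients. The BS multiplies its precoders by the inverse, as in Fact 4. Every stream then has an interference-free channel with almost surely nonzero gain, and carries one DoF per block by Fatou's lemma. User $r$ obtains $\Lambda d_r\nu^F/T=d_r(\nu/(\nu+1))^F$ DoF, which tends to $d_r$ as $\nu\to\infty$. \hfill$\blacksquare$

\section{Discussion: Proper vs Feasible}\label{s:disc}
In our notation, a system with $M_j\ge D_j$ and $N_r\ge d_r$ is proper if, for all sets $\mathcal J$ of BSs and $\mathcal R$ of users,
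\begin{equation}\label{e:proper}
\sum_{j\in\mathcal J}D_j(M_j-D_j)+\sum_{r\in\mathcal R}d_r(N_r-d_r)\ge\sum_{j\in\mathcal J,\ r\in\mathcal R,\ r\sim j}D_jd_r .
\end{equation}
This condition is necessary for feasibility \cite[Theorem 1]{LY}. For symmetric networks it reduces to $M+N\ge(GK+1)d$ \cite[Corollary 1]{LY}.

\subsection{When proper systems are feasible}
Theorem~\ref{th:gen}(c) removes the hypothesis on the user antennas from \cite[Theorem 2]{LY}. For the MIMO-IC this was shown in \cite{RLW}.

\begin{corollary}\label{c:div}
If $d_r=d$ for all $r$ and $d$ divides every $M_j$, then a proper MIMO-IBC is feasible, whatever the numbers $N_r$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{a:div}.
\end{IEEEproof}

For symmetric networks, no divisibility is needed in the central regime.

\begin{corollary}\label{c:central}
Consider a symmetric MIMO-IBC with $L^2\ge4K$ and $\xi_-\le M/N\le\xi_+$.
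\begin{enumerate}
\item[(i)] Linear IA is feasible if and only if $M+N\ge(GK+1)d$.
\item[(ii)] No scheme gives every user more than $MN/(M+KN)$ DoF, for generic constant or time-varying channels. This value is attained for time-varying channels.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
(i) The function $(K+p)/(L+1-p)$ fixes $\xi_-$ and $\xi_+$, so it equals $M/N$ at some $p\in[\xi_-,\xi_+]$. For this $p$, each inequality in \eqref{e:sym} is equivalent to $M+N\ge(GK+1)d$. Necessity follows by adding the two inequalities in \eqref{e:sym}.

(ii) Since $\xi_-\xi_+=K$, the ratio $KN/M$ of $(M;N)$ lies in $[\xi_-,\xi_+]$, and hence in $\cS$. Every nonzero point of $\conv\cA(M;N)$ thus has ratio at least $KN/M$. For $\beta_d$ this reads $(N-d)/d\ge KN/M$, that is, $d\le MN/(M+KN)$. At equality, $\beta_d$ lies on the segment from $0$ to $(M;N)$. Now apply Theorem~\ref{th:dof}.
\end{IEEEproof}

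For $K=1$, Theorem~\ref{th:sym} and Corollary~\ref{c:central}(i) prove the two-regime description conjectured in \cite[Conjecture 1]{GBS}. Corollary~\ref{c:central}(ii) supplies the converse conjectured in \cite{WSJ}, for the whole central regime. It also covers the ratios left open in \cite{LY2}.

\subsection{When proper systems are infeasible}
By Theorem~\ref{th:sym}, a proper symmetric system is infeasible exactly when
\[
M<(K+p')d\quad\text{and}\quad N<(L+1-p)d
\]
for two consecutive points $p<p'$ of $\cP$. The two cases in \cite[Corollary 3]{LY} correspond to the outermost gaps of $\cP$.

Wang, Sun and Jafar \cite{WSJ} record a conjecture of Yetis \emph{et al.} \cite{Yetis}: a proper system is feasible whenever it satisfies the information-theoretic DoF bounds. This fails for asymmetric networks. Consider the four-user MIMO-IC with
\[
d_r=2,\qquad M=(7,4,5,4),\qquad N=(4,7,5,4).
\]

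\emph{The system is proper.} Each cross link has four equations. Charge to BS $j$ the number of equations in row $r$ and column $j$ of
\[
\begin{pmatrix}\cdot&2&4&2\\2&\cdot&0&0\\4&0&\cdot&2\\4&2&2&\cdot\end{pmatrix},
\]
and charge the rest to user $r$. The BSs receive $(10,4,6,4)$ equations and the users $(4,10,6,4)$. These are exactly their numbers of variables, so \eqref{e:proper} holds.

\emph{Its DoF are achievable.} All nodes have at least four antennas, so $\beta_d$ is obtained from $\frac12(M;N)$ by decreasing the BS entries and increasing the user entries. Hence $(2,2,2,2)\in\cD$.

\emph{Linear IA is infeasible.} In any network of size $\beta_d=(2,2,2,2;\,2,5,3,2)$, the signals of BSs 3 and 4 at user 2 lie in a hyperplane of $\C^5$. Some nonzero vector of BS 1 is mapped into the same hyperplane. Thus $(1,2,2,2;\,2,4,3,2)\in\cA(\beta_d)$. Since $(D-M_j)_j=(1,4,3,4)$, inequality \eqref{e:rec} would require $23\le22$.

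\subsection{An example}
For $G=4$ and $K=2$, the network illustrated in \cite{LY}, we have
\[
\cP=\Big\{0,\tfrac13,\tfrac6{17},\dots\Big\}\cup\big[3-\sqrt7,\ 3+\sqrt7\big]\cup\Big\{\dots,\tfrac{96}{17},\tfrac{17}3,6\Big\}.
\]
The configuration $(M,N,d)=(5,13,2)$ is feasible, with $p=1/2$. The configuration $(68,193,29)$ is proper but infeasible, because \eqref{e:sym} forces $p=10/29$, which lies strictly between $1/3$ and $6/17$. Both belong to the region that \cite{LY} leaves undecided.

\section{Conclusion}\label{s:conc}
Both feasibility questions for the generic MIMO-IBC are governed by the finite set $\cA(M;N)$. Linear IA over constant channels is feasible when $\beta_d$ belongs to this set, and only then. The DoF region over time-varying channels is given by its convex hull. Membership in the set is decided by a linear program in general, and by the explicit condition \eqref{e:sym} for symmetric networks.

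Three questions are not settled here. For general constant channels, we have shown only that $\cD$ is an outer bound on the DoF region. Our test is polynomial in the antenna numbers, rather than in their logarithms. Finally, Theorems~\ref{th:gen} and \ref{th:sym} decide whether transceivers exist, but do not give an efficient way to compute them.

\appendices
\section{Proof of Lemma~\ref{l:scale}}\label{a:scale}
Let $A$ be $c$-bounded and let $(a;b)\in\cA(\alpha)$. Let $\Pi_j,\Pi'_r$ be the orthogonal projections onto an alignment of $A$ of this dimension. Since $A_{rj}\Pi_j=\Pi'_rA_{rj}\Pi_j$,
\[
\sum_j\sigma_ja_j\le\delta(A)+\sum_{r\sim j}\tr(A_{rj}\Pi_jA_{rj}^H)
\le\delta(A)+\sum_{r\sim j}\tr(\Pi'_rA_{rj}A_{rj}^H)
\le\delta(A)+\sum_rc_rb_r .
\]
This proves the first assertion.

For the second, we use King's theorem \cite[Propositions 3.1, 3.2 and 6.5]{King} in the following form. Consider a finite directed graph with a space $\C^{k_v}$ and an integer weight $w_v$ at each vertex, and a linear map $R_e$ on each arrow. Suppose that $\sum_vw_vk_v=0$, and that $\sum_vw_v\dim S_v\le0$ for every family of subspaces $S_v$ preserved by the maps. Then some limit of changes of bases of $R$ satisfies, at every vertex $v$,
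\begin{equation}\label{e:king}
\sum_{e\text{ leaving }v}R_e^HR_e-\sum_{e\text{ entering }v}R_eR_e^H=w_vI .
\end{equation}

By homogeneity we may assume that the weights are integers. Write $\alpha=(m;n)$ and $\kappa=\kappa(\alpha)$. Give BS $j$ the weight $\sigma_j$ and user $r$ the weight $-c_r$. Add two one-dimensional vertices to $H$:
\begin{itemize}
\item a source of weight $\kappa-\theta(\alpha)$, with $n_r$ arrows to each user $r$, given by the standard basis vectors;
\item a sink of weight $-\kappa$, with $m_j$ arrows from each BS $j$, given by the coordinate functionals.
\end{itemize}
The total weight is zero. A preserved family restricts to an alignment of $H$, of some dimension $(a;b)\in\cA(\alpha)$. If it contains the source, then $b=n$. If it omits the sink, then $a=0$. Its weight is therefore
\[
\begin{cases}
\theta(0;b)\le0,&\text{if it contains neither new vertex},\\
\theta(a;b)-\kappa\le0,&\text{if it contains only the sink},\\
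\kappa-\sum_j\sigma_jm_j\le0,&\text{if it contains only the source},\\
\theta(a;n)-\theta(\alpha)\le0,&\text{if it contains both}.
\end{cases}
\]
So King's theorem applies. Let $A$ be the part of the limit on the original links. At the users, \eqref{e:king} shows that $A$ is $c$-bounded. At BS $j$, it gives $\sigma_jI-\sum_rA_{rj}^HA_{rj}=E_j$, where $E_j\succeq0$ is the contribution of the arrows to the sink. At the sink, it gives $\sum_j\tr E_j=\kappa$. Hence $\delta(A)=\kappa$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{l:sym}}\label{a:sym}
(i) We use the standard uniqueness argument for Harder--Narasimhan filtrations. Take the weights $\sigma_j=\rho(x)$ and $c_r=1$. Then $\theta\le0$ on $\cA(\alpha)$, with equality at some nonzero vector. In a generic network, Fact 3 shows that the sum of two alignments with $\theta=0$ again has $\theta=0$. Hence the set $\{\beta\in\cA(\alpha):\theta(\beta)=0\}$ has an entrywise largest element. This set is invariant under permutations of the cells and of the users within a cell. Its largest element is therefore symmetric, and it has ratio $\rho(x)$.

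(ii) Let $\alpha$ have entries $m$ and $n$. Take the whole space at every BS, and a subspace of dimension $\min\{n,(G-1)m\}$ containing all the images at every user. This alignment has ratio at most $L$. The size with $m=1$ and $n=G-1$ has ratio $L$. In a generic network of this size, the $G-1$ channel vectors at each user are independent. Every alignment thus has $|b|\ge L|a|$, and so $\rho(L)=L$.

(iii) Let $\gamma$ have entries $m'$ and $n'$, so that $x'=Kn'/m'$. For any $(a;b)$,
\[
\langle(a;b),\gamma\rangle=|a|(m'-Ln')+|b|n' .
\]
By \eqref{e:sch}, $\beta\in\cA(\beta+\gamma)$ if and only if $m'\ge(L-\rho(x))n'$. This is equivalent to $x'\le\varphi(\rho(x))$, including when $m'=0$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{l:info}}\label{a:info}
The argument follows the method used by Verd\'u and Guo \cite{VG} for the entropy power inequality. Let $\Phi(X,s)$ be $s$ times the error covariance of the conditional mean of $X$ given $\sqrt s\,X+Z$. Comparison with the estimator $X+Z/\sqrt s$ gives $0\preceq\Phi(X,s)\preceq I$. The relation between mutual information and estimation error \cite{GSV}, in its complex form, is
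\begin{equation}\label{e:immse}
s\,\frac{d}{ds}J(\sqrt s\,X)=\tr\Phi(X,s).
\end{equation}
If $\|B\|\le1$, the observation $\sqrt s\,BX+Z$ can be produced from $\sqrt s\,X+Z'$ by applying $B$ and adding independent noise of covariance $I-BB^H$. Consequently,
\begin{equation}\label{e:degr}
J(BX)\le J(X),\qquad\Phi(BX,s)\succeq B\,\Phi(X,s)B^H .
\end{equation}

(i) By \eqref{e:degr}, $J(BX)\le J(CX)$. Integrating \eqref{e:immse} over $[1,C^2]$ gives $J(CX)\le J(X)+2k\log C$.

(ii) The map $(X_j)_j\mapsto Y_r$ has norm at most one, because $A$ is $c$-bounded. By independence, the matrix $\Phi$ of the stacked vector $(X_j)_j$ is block diagonal. Hence \eqref{e:degr} gives
\[
c_r\tr\Phi(Y_r,s)\ge\sum_j\tr\big(A_{rj}\Phi(X_j,s)A_{rj}^H\big).
\]
Using $0\preceq\Phi\preceq I$, we obtain
\[
\sum_j\sigma_j\tr\Phi(X_j,s)-\sum_rc_r\tr\Phi(Y_r,s)
\le\sum_j\tr\Big[\Phi(X_j,s)\Big(\sigma_jI-\sum_rA_{rj}^HA_{rj}\Big)\Big]\le\delta(A).
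\]
Integrate with respect to $ds/s$ over $[1/P,1]$ and apply \eqref{e:immse}. The claim follows from $J(Y_r/\sqrt P)\ge0$ and $J(X_j/\sqrt P)\le\mathbb E\|X_j\|^2/P$. \hfill$\blacksquare$

\section{Proof of Corollary~\ref{c:div}}\label{a:div}
After division by $d$, \eqref{e:proper} is Hall's condition for the following assignment problem. Each link $r\sim j$ carries $D_j$ units, to be assigned to its two ends. BS $j$ has the integer capacity $D_j(M_j-D_j)/d$, and user $r$ has capacity $N_r-d$. Let $w_{rj}\in\{0,\dots,D_j\}$ be the number of units given to the user in a valid assignment. BS $j$ has $(D-D_j)/d$ links, so
\[
\sum_jw_{rj}\le N_r-d,\qquad\sum_rw_{rj}\ge D_j\,\frac{D-M_j}{d}.
\]
Run cyclically through the standard basis of $\C^{D_j}$, handing the next $w_{rj}$ vectors to each user $r\sim j$ in turn. No user gets the same vector twice. Since $(D-M_j)/d$ is an integer, every vector is handed out at least that many times.

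At user $r$, map all the vectors that it has been handed to $\sqrt d$ times distinct standard basis vectors of $\C^{N_r-d}$. Let $A_{rj}$ be the resulting map, extended by zero on the other basis vectors of $\C^{D_j}$. These matrices satisfy \eqref{e:mat}. \hfill$\blacksquare$

\end{document}
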